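\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\title{Sign changes of Maa\ss\ forms on closed horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a real Hecke--Maa\ss\ cusp form on the modular surface, of
either parity, with spectral parameter $T$. We prove that $\phi$ changes
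sign $\gg T^{1/2-\eps}$ times on every fixed closed horocycle. This improves
the exponent $1/12$ of Ghosh, Reznikov and Sarnak. The same bound holds per
unit length on all closed horocycles of length at most a fixed power of $T$.
In this range, the expected exponent $1-\eps$ holds once the length exceeds
$T^{3/2}$. The proof makes no use of supremum bounds. We recover a second
horocycle from the given one by the Hecke relations at the prime $2$, and we
show by a dispersive estimate that the two restrictions cannot both have
small $L^1$ norm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An eigenfunction of frequency $T$ is expected to change sign about once per
wavelength along a curve. Lower bounds are difficult when the curve is
prescribed and no exceptional eigenfunctions are allowed, because the mass of
the restriction might be carried by a few tall peaks. Ghosh, Reznikov and
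Sarnak \cite{GRS13} studied this problem on the modular surface for two kinds
of curves, the geodesics of symmetry and the closed horocycles. We consider
the second kind.

Let $X=\PSL_2(\ZZ)\backslash\HH$ and $d\mu=dx\,dy/y^2$. We denote by $\phi$ a
real-valued Hecke--Maa\ss\ cusp form on $X$, even or odd, with Laplace
eigenvalue $1/4+T^2$ and $\int_X|\phi|^2\,d\mu=1$. For $L>0$, the closed
horocycle of length $L$ is
\[
 \mathcal C_L=\{x+i/L: x\in\RR/\ZZ\}.
\]
We let $K_L(\phi)$ be the number of points of $\RR/\ZZ$ at which
$x\mapsto\phi(x+i/L)$ changes sign.

\begin{theorem}\label{thm:main}
Fix $B\ge2$ and $\eps>0$. If $T$ is sufficiently large, then every form
$\phi$ as above satisfies
\begin{equation}\label{eq:main}
 K_L(\phi)\gg_{B,\eps}L\,T^{1/2-\eps}\qquad(B^{-1}\le L\le T^B)
\end{equation}
and
\begin{equation}\label{eq:main-long}
 K_L(\phi)\gg_{B,\eps}L\,T^{1-\eps}\qquad(T^{3/2}\le L\le T^B).
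\end{equation}
In particular, $\phi$ has $\gg T^{1/2-\eps}$ sign changes on each fixed closed
horocycle.
\end{theorem}

The random-wave model predicts $K_L(\phi)\asymp LT$. Thus
\eqref{eq:main-long} has the expected exponent. For a fixed horocycle we fall
short of it, and the bound $T^{1-\eps}$ remains open. A horocycle is not fixed
by a reflection, so our theorem does not give a count of nodal domains.

For even forms and fixed $L$, Ghosh, Reznikov and Sarnak proved
$T^{1/12-\eps}\ll K_L(\phi)\ll T$ \cite{GRS13}. Their lower bound depends on
the supremum estimate $T^{5/12+\eps}$ of Iwaniec and Sarnak \cite{IS95}. Ki
proved that $\int_X\phi^4\,d\mu\ll T^\eps$, and deduced that most short
intervals of heights contain a horocycle with $T^{1-\eps}$ zeros \cite{Ki}.
These horocycles depend on $\phi$. On a fixed segment of the imaginary axis,
Zenz recently obtained $T^{1/6-\eps}$ sign changes for every even form
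\cite{Zenz}, by combining a negative correlation with the Iwaniec--Sarnak
estimate. His counting argument loses the square of the supremum norm, so it
cannot pass the exponent $1/6$ without a better supremum estimate.

We replace the supremum estimate by a lower bound for the $L^1$ norm of the
restriction. This is our main analytic result.

\begin{theorem}\label{thm:mass}
Fix $B\ge2$ and $\eps>0$. If $T$ is sufficiently large and
$B^{-1}\le L\le T^B$, then
\begin{equation}\label{eq:mass}
 \int_0^1|\phi(x+i/L)|\,dx\gg_{B,\eps}T^{-1/4-\eps}.
\end{equation}
If in addition $L\ge T^{3/2}$, then
\begin{equation}\label{eq:mass-long}
 \int_0^1|\phi(x+i/L)|\,dx\gg_{B,\eps}T^{-\eps}.
\end{equation}
\end{theorem}

For fixed $L$, the bounds of \cite{GRS13,IS95} give $T^{-5/12-\eps}$ in place
of \eqref{eq:mass}. In Proposition~\ref{prop:count} we show that
\[
 K_L(\phi)\gg L\,T^{1-\eps}\left(\int_0^1|\phi(x+i/L)|\,dx\right)^2,
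\]
so Theorem~\ref{thm:mass} implies Theorem~\ref{thm:main}. The same inequality
reduces the expected exponent on a fixed horocycle to \eqref{eq:mass-long}
for fixed $L$.

\subsection*{Notation and normalization}
We put $e(x)=e^{2\pi ix}$. We always assume that $T$ is large and
$B^{-1}\le L\le T^B$. Implied constants may depend on $B$ and on the small
positive parameters $\eps$ and $\eta$. The value of $\eps$ may change from line
to line. The Fourier expansion of $\phi$ is
\[
 \phi(x+iy)=\rho\sqrt y\sum_{n\ne0}\lambda(n)K_{iT}(2\pi|n|y)e(nx),
\]
where $\lambda(n)$, for $n\ge1$, are the real Hecke eigenvalues and
$\lambda(-n)=\pm\lambda(n)$ according to the parity. Iwaniec \cite{Iwa90} and
Hoffstein and Lockhart \cite{HL94} proved that
\begin{equation}\label{eq:rho}
 T^{-\eps}\ll|\rho|^2e^{-\pi T}\ll T^\eps.
\end{equation}
We set
\[
 N=\frac{LT}{2\pi},\qquad \xi_n=\frac nN,\qquad
 A=\frac{\rho e^{-\pi T/2}}{\sqrt N},\qquad
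 \cK(\xi)=\sqrt{\frac T{2\pi}}\,e^{\pi T/2}K_{iT}(T\xi).
\]
Then $T\ll N\ll T^{B+1}$ and $T^{-\eps}\ll N|A|^2\ll T^\eps$. For $t>0$ we write
\begin{equation}\label{eq:expansion}
 u_t(s)=\phi\left(\frac{s+it}{L}\right)
 =A\sqrt t\sum_{n\ne0}\lambda(n)\cK(t|\xi_n|)e^{iT\xi_ns}.
\end{equation}
The function $u=u_1$ is the restriction to $\mathcal C_L$, parametrized by
arclength. Its coefficients are $b(n)=A\lambda(n)\cK(|\xi_n|)$. For
$L$-periodic functions, the norms $\|\cdot\|_p$ and the inner product
$\langle\cdot,\cdot\rangle$ refer to the probability measure $ds/L$ on
$\RR/L\ZZ$.

\section{Outline}
\label{sec:outline}

We describe the argument for $L=1$. The coefficient $b(n)$ is the product of an
arithmetic factor $\lambda(n)$ and an explicit oscillating factor. Suppose that
$|\lambda(2)|\ge1/2$. For odd $n>0$ we have
\[
 b(2n)=\lambda(2)\cdot A\lambda(n)\cK(2\xi_n).
\]
Up to a constant, this is the $n$th coefficient of $\phi$ on the horocycle of
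twice the height. Passing from a Fourier series to the series formed from an
arithmetic progression of its coefficients does not increase the $L^1$ norm.
After a smooth cutoff to $n\asymp T$, we therefore obtain two functions
\[
 f\approx A\sum_{n\ \mathrm{odd}}\lambda(n)\cK(\xi_n)e(ns),\qquad
 g\approx A\sum_{n\ \mathrm{odd}}\lambda(n)\cK(2\xi_n)e(ns),
\]
both of $L^1$ norm $O(\|u\|_1)$. If $\lambda(2)$ is small, we use $\lambda(4)$
instead.

The arithmetic factors of $f$ and $g$ agree. We apply to $f$ a Fourier
multiplier $m(D)$ whose symbol has essentially the sign of $\cK(\xi)\cK(2\xi)$.
There is then no cancellation in the Parseval sum, and
$\langle m(D)f,g\rangle\gg T^{-\eps}$. On the other hand, the two Bessel phases
have different second derivatives. The kernel of $m(D)$ is consequently
$O(T^{1/2})$, and we obtain
\[
 T^{-\eps}\ll\langle m(D)f,g\rangle\ll T^{1/2}\|u\|_1^2.
\]
This is \eqref{eq:mass}.

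For large $L$ we apply the kernel bound separately on each arc of unit length.
To do so without loss, we need to know that no such arc carries too much mass.
We prove this in Section~\ref{sec:multipliers}. When $L\ge T^{3/2}$, the
$T^{-1}$-neighborhood of the horocycle covers each point of a compact part of
$X$ with at most the average multiplicity, up to a constant. Ki's fourth-moment
bound then applies to the restriction, as we show in Section~\ref{sec:long}.

\subsection*{Comparison with earlier methods}
The use of the $L^1$ norm to detect sign changes goes back to Littlewood
\cite{Lit66}, and appears for Maa\ss\ forms in \cite{GRS13,Ki}. Our counting
lemma starts from the same covering observation as \cite[Lem.~3.1]{Zenz}. We
apply that observation to the sign of $u$, which is bounded, and so no supremum
norm enters.

Comparing a sequence along the multiples of different integers is the basis of
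the criterion of K\'atai \cite{Kat86} and of Bourgain, Sarnak and Ziegler
\cite{BSZ}. Balog and Ruzsa \cite{BR01} bounded the $L^1$ norm of the M\"obius
exponential sum from below by multiplying coefficients so as to remove their
unknown signs. See also Pandey and Radziwi\l\l\ \cite{PR} for general
multiplicative coefficients. The final inequality above is an uncertainty
principle of the type considered by Donoho and Stark \cite{DS89}. The exponent
$1/2$ is the limit of this argument, since a multiplier of size one on
$\asymp T$ frequencies has a kernel of size $\gg T^{1/2}$ by Parseval's
identity.

\section{From absolute mass to sign changes}
\label{sec:counting}

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:mass}. The point is that
a step function with few jumps has little mass at high frequencies.

\begin{lemma}\label{lem:sign}
Let $F(x)=\sum_{n\ne0}c(n)e(nx)$ be real-valued, real analytic and not
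identically zero, with $K$ sign changes on $\RR/\ZZ$. For every integer
$J\ge0$,
\[
 \int_0^1|F(x)|\,dx\le\sqrt K\Bigg\{
 \sum_{0\le j<J}\bigg(2^{-j}\sum_{2^j\le|n|<2^{j+1}}|c(n)|^2\bigg)^{1/2}
 +\bigg(2^{-J}\sum_{|n|\ge2^J}|c(n)|^2\bigg)^{1/2}\Bigg\}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sgn F$ and let $h>0$. Apart from finitely many $x$, the values
$\sigma(x)$ and $\sigma(x+h)$ differ only if $(x,x+h)$ contains a sign change.
The set of such $x$ has measure at most $Kh$. Hence
\[
 \sum_n|e(nh)-1|^2|\widehat\sigma(n)|^2
 =\int_0^1|\sigma(x+h)-\sigma(x)|^2\,dx\le4Kh.
\]
For $h=2^{-j-2}$ and $2^j\le|n|<2^{j+1}$ we have $|e(nh)-1|^2\ge2$. Therefore
\[
 \sum_{2^j\le|n|<2^{j+1}}|\widehat\sigma(n)|^2\le2^{-j-1}K,\qquad
 \sum_{|n|\ge2^J}|\widehat\sigma(n)|^2\le2^{-J}K.
\]
We write $\int|F|=\sum_nc(n)\overline{\widehat\sigma(n)}$ and apply
Cauchy--Schwarz in each range.
\end{proof}

\begin{proposition}\label{prop:count}
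We have $K_L(\phi)\gg L\,T^{1-\eps}\|u\|_1^2$.
\end{proposition}

\begin{proof}
We may assume that $u\not\equiv0$. Lemma~\ref{lem:upper} below gives
\begin{equation}\label{eq:b-bounds}
 \sum_{|n|\le M}|b(n)|^2\ll T^\eps\frac MN\quad(1\le M\le N/2),\qquad
 \|u\|_2^2\ll T^\eps.
\end{equation}
We apply Lemma~\ref{lem:sign} with $c(n)=b(n)$ and $N/4<2^J\le N/2$. There are
$O(\log T)$ terms inside the braces, and each is $O(T^\eps N^{-1/2})$. Thus
$\|u\|_1\ll T^\eps(K_L(\phi)/N)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|u\|_1=\int_0^1|\phi(x+i/L)|\,dx$, it suffices to insert
\eqref{eq:mass} and \eqref{eq:mass-long} in Proposition~\ref{prop:count}.
\end{proof}

\section{Coefficient bounds and mean values}
\label{sec:inputs}

We use the following known estimates for the Hecke eigenvalues. For $M\ge1$,
\begin{equation}\label{eq:moments}
 S(M):=\sum_{1\le n\le M}\lambda(n)^2\ll M(MT)^\eps,\qquad
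 \sum_{1\le n\le M}\lambda(n)^4\ll M(MT)^\eps;
\end{equation}
see \cite{GRS13} or \cite[\S2]{Ki}. The Satake parameters $\alpha_p^{\pm1}$
have absolute value at most $p^{7/64}$ \cite{Kim03}, so that
$|\lambda(n)|\le\tau(n)n^{7/64}$. The Hecke relations give
\begin{equation}\label{eq:hecke}
 \lambda(p^{j+1})^2-\lambda(p^j)\lambda(p^{j+2})=1\qquad(j\ge0).
\end{equation}
Taking $p=2$ and $j=0$, we may choose, for the rest of the paper,
\begin{equation}\label{eq:q}
 q\in\{2,4\}\quad\text{with}\quad|\lambda(q)|\ge\tfrac12.
\end{equation}

We also need the standard estimates for the Bessel function; see
\cite[\S3]{GRS13} or \cite[\S2]{Ki}. For some absolute $c>0$,
\begin{equation}\label{eq:bessel-bound}
 \cK(\xi)\ll(|1-\xi|+T^{-2/3})^{-1/4}\quad(0<\xi\le2),\qquad
 \cK(\xi)\ll e^{-cT\xi}\quad(\xi\ge2).
\end{equation}
On each fixed compact subinterval of $(0,1)$,
\begin{equation}\label{eq:bessel}
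 \cK(\xi)=(1-\xi^2)^{-1/4}\sin\Theta(\xi)+O(T^{-1}),\qquad
 \Theta(\xi)=TH(\xi)+\frac\pi4,
\end{equation}
where $H(\xi)=\operatorname{arcosh}(1/\xi)-\sqrt{1-\xi^2}$. Differentiation
gives, for $a>0$ and $0<a\xi<1$,
\begin{equation}\label{eq:derivatives}
 \frac{d}{d\xi}H(a\xi)=-\frac{\sqrt{1-a^2\xi^2}}{\xi},\qquad
 \frac{d^2}{d\xi^2}H(a\xi)=\frac1{\xi^2\sqrt{1-a^2\xi^2}}.
\end{equation}
Bessel's equation reads $(\xi\partial_\xi)^2\cK=-T^2(1-\xi^2)\cK$. By Taylor's
formula in the variable $\log\xi$, with step $T^{-1}$, it follows that
\begin{equation}\label{eq:bessel-derivative}
 \cK(\xi)\ll1,\qquad \cK'(\xi)\ll T
\end{equation}
on each fixed compact subinterval of $(0,1)$.

\begin{lemma}\label{lem:upper}
The estimates \eqref{eq:b-bounds} hold. For each fixed $R>0$, uniformly over
hyperbolic discs $\mathcal D\subset\HH$ of radius $R$,
\begin{equation}\label{eq:disc}
 \int_{\mathcal D}|\phi|^2\,d\mu\ll_RT^\eps.
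\end{equation}
For each fixed $a>0$ and all sufficiently large $T$,
\begin{equation}\label{eq:que}
 S(aT)\gg_aT^{1-\eps}.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate in \eqref{eq:b-bounds} follows from \eqref{eq:moments},
since $\cK(\xi)\ll1$ for $\xi\le1/2$. In the second, the terms $|n|>2N$ are
negligible. By Cauchy--Schwarz, \eqref{eq:moments} and
\eqref{eq:bessel-bound}, the others contribute
\[
 \ll T^\eps\bigg(\frac1N\sum_{1\le n\le2N}
       \frac1{|1-\xi_n|+T^{-2/3}}\bigg)^{1/2}
 \ll T^\eps\left(\log T+\frac{T^{2/3}}N\right)^{1/2}\ll T^\eps.
\]

Now let $Y\gg1$. By \eqref{eq:bessel-bound}, the integral
$\int_Y^{2Y}\cK(2\pi ny/T)^2\,dy/y$ is $O(1)$ for every $n\ge1$, and is
$O(e^{-cnY})$ when $nY\ge T$. Parseval's identity and \eqref{eq:rho} give
\begin{equation}\label{eq:strip}
 \int_Y^{2Y}\int_0^1|\phi(x+iy)|^2\,dx\,\frac{dy}y
 \ll T^\eps\frac YT\,S(T/Y)+T^{-1},
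\end{equation}
where $S(M)=0$ for $M<1$. The right side is $O(T^\eps)$. To prove
\eqref{eq:disc}, we may assume that the center of $\mathcal D$ lies in the
standard fundamental domain, at height $Y$ say. Then $\mathcal D$ has Euclidean
width $O_R(Y)$ and lies at heights $y\asymp_RY$. Its mass is therefore bounded
by $O_R(1)$ integrals of the form \eqref{eq:strip}.

Finally, we fix $Y\ge\max(1,1/a)$. By the quantum unique ergodicity theorem of
Lindenstrauss \cite{Lin06} and Soundararajan \cite{Sou10}, the
$|\phi|^2d\mu$-mass of $[0,1]\times[Y,2Y]$ tends to $3/(2\pi Y)$. The left side
of \eqref{eq:strip} is thus at least $1/4$ for large $T$, which proves
\eqref{eq:que}.
\end{proof}

We next locate the mass of the coefficients on the odd integers in a fixed band
of frequencies. Let
\[
 \mathcal N=\{n\text{ odd}:2^{-12}\le\xi_n\le2^{-6}\}.
\]

\begin{lemma}\label{lem:odd}
We have $\sum_{n\in\mathcal N}\lambda(n)^2\gg NT^{-\eps}$.
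\end{lemma}

\begin{proof}
We fix a small $\eta>0$ and prove the bound $NT^{-3\eta}$. Throughout the proof,
$\eps$ is small in terms of $\eta$ and $B$.

Suppose first that $N\le T^{1+\eta}$. We fix $a>0$ with $aT\le2^{-12}N$. Let
$S^*(M)$ be the part of $S(M)$ with $(n,6)=1$. Multiplicativity gives
\[
 S(aT)=\sum_{d\mid6^\infty}\lambda(d)^2S^*(aT/d).
\]
By \eqref{eq:moments}, the terms $d>T^\eta$ contribute
\[
 \ll T^{1+\eps}\sum_{\substack{d\mid6^\infty\\d>T^\eta}}\tau(d)^2d^{-25/32}
 \ll T^{1+\eps-\eta/2}.
\]
The sum of $\lambda(d)^2$ over the remaining $d$ is $O(T^{\eta/2})$. Hence
\eqref{eq:que} gives $S^*(aT)\gg T^{1-\eta}$. It follows that, for some $M$
with $2M\le aT$,
\[
 \sum_{\substack{M<k\le2M\\(k,6)=1}}\lambda(k)^2\gg T^{1-2\eta}.
\]
We choose $j\ge0$ with $2^{-12}N\le3^jM<3\cdot2^{-12}N$. By \eqref{eq:hecke},
some $l\in\{j,j+1,j+2\}$ has $\lambda(3^l)^2\ge1/2$. The integers $3^lk$ belong
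to $\mathcal N$, because $3\cdot9\cdot2<2^6$. Their contribution is
$\gg T^{1-2\eta}\ge NT^{-3\eta}$.

Suppose next that $N>T^{1+\eta}$. We have
\[
 \sum_{\substack{n\ge1\\ n\text{ odd}}}\frac{\lambda(n)^2}{n^z}
 =\frac{\zeta(z)L(z,\sym^2\phi)}{\zeta(2z)}\cdot
 \frac{(1-\alpha_2^22^{-z})(1-2^{-z})(1-\alpha_2^{-2}2^{-z})}{1+2^{-z}}.
\]
The last factor is bounded for $\Re z\ge1/2$ and is $\gg1$ at $z=1$. Also
$L(1,\sym^2\phi)\gg T^{-\eps}$ \cite{HL94}, and on the line
$\Re z=1/2+\eps$ we have the convexity bound
$L(z,\sym^2\phi)\ll|z|T^{1/2+\eps}$ (see \cite{Li10}). We fix a nonzero smooth
$W$ with $0\le W\le1$ and support in $[2^{-12},2^{-6}]$. Mellin inversion and a
shift to this line give
\[
 \sum_{n\text{ odd}}\lambda(n)^2W(n/N)=c_\phi N+O\bigl((NT)^{1/2+\eps}\bigr),
 \qquad c_\phi\gg T^{-\eps}.
\]
The error is $O(NT^{-\eta/3})$, so the main term dominates.
\end{proof}

The oscillation of the Bessel factors does not remove this mass.

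\begin{lemma}\label{lem:diagonal}
We have
\begin{equation}\label{eq:diagonal}
 |A|^2\sum_{n\in\mathcal N}\lambda(n)^2
 \sin^2\Theta(\xi_n)\sin^2\Theta(q\xi_n)\gg T^{-\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We fix $0<\eta<1/3$, put $\delta=T^{-\eta}$, and let $a\in\{1,q\}$. For $h\ge1$,
the function $n\mapsto h\Theta(an/N)/\pi$ has second derivative $\asymp hT/N^2$
on $[2^{-12}N,2^{-6}N]$, by \eqref{eq:derivatives}. Van der Corput's second
derivative estimate \cite[Ch.~8]{IK04} bounds the corresponding exponential sum
by $O((hT)^{1/2}+N(hT)^{-1/2})$. We apply the Erd\H os--Tur\'an inequality with
$h\le\delta^{-1}$. It shows that the number of integers $n$ in this interval
with $|\sin\Theta(a\xi_n)|<\delta$ is
\[
 \ll\delta N+(T/\delta)^{1/2}+NT^{-1/2}\ll\delta N.
\]
By Cauchy--Schwarz and \eqref{eq:moments}, the sum of $\lambda(n)^2$ over these
$n$ is $O(NT^{\eps-\eta/2})$. When $\eps$ is small in terms of $\eta$, this is
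negligible compared with the lower bound in Lemma~\ref{lem:odd}. The other
terms give the lower bound $\delta^4T^{-\eps}$ in \eqref{eq:diagonal}, and
$\eta$ is arbitrary.
\end{proof}

\section{Fourier multipliers and local mass}
\label{sec:multipliers}

For $m\in C_c^\infty(\RR)$, we let $m(D)$ be the operator on smooth
$L$-periodic functions that multiplies $e^{iT\xi_ns}$ by $m(\xi_n)$. It is
given by convolution on $\RR$ with
\[
 \kappa_m(s)=\frac T{2\pi}\int_\RR m(\xi)e^{iT\xi s}\,d\xi.
\]
If $m$ is independent of $T$, then so is $\int_\RR|\kappa_m|$, and $m(D)$ is
uniformly bounded on $L^1$. To measure mass on arcs of unit length, we put
\[
 \|f\|_{(r)}^2=\int_\RR\frac{|f(s)|^2}{1+(s-r)^2}\,ds,\qquad
 \|f\|_*=\sup_{r\in\RR}\|f\|_{(r)}.
\]

\begin{lemma}\label{lem:weighted}
For every $r\in\RR$,
\[
 \|m(D)f\|_{(r)}\le\bigl(\sup|m|+T^{-1}\sup|m'|\bigr)\|f\|_{(r)}.
\]
\end{lemma}

\begin{proof}
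We write $f(s)=(s-r+i)F(s)$, so that $\|F\|_{L^2(\RR)}=\|f\|_{(r)}$.
Integration by parts gives $s\kappa_m(s)=iT^{-1}\kappa_{m'}(s)$, and hence
\[
 (\kappa_m*f)(s)=(s-r+i)(\kappa_m*F)(s)-iT^{-1}(\kappa_{m'}*F)(s).
\]
We divide by $s-r+i$ and apply Plancherel's theorem on $\RR$ to each term.
\end{proof}

We fix smooth functions $w,w_1$ with values in $[0,1]$. We require that $w=1$
on $[2^{-12},2^{-6}]$, that $w_1=1$ on $\supp w$, and that
$\supp w_1\subset[2^{-14},2^{-4}]$. The two functions described in
Section~\ref{sec:outline} are
\begin{equation}\label{eq:fg}
 \begin{aligned}
 f(s)&=A\sum_{n\text{ odd}}\lambda(n)w(\xi_n)\cK(\xi_n)e^{iT\xi_ns},\\
 g(s)&=A\sum_{n\text{ odd}}\lambda(n)w(\xi_n)\cK(q\xi_n)e^{iT\xi_ns}.
 \end{aligned}
\end{equation}
Only positive $n$ occur in these sums.

\begin{proposition}\label{prop:fg}
The functions \eqref{eq:fg} satisfy
\begin{equation}\label{eq:fg-bounds}
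 \|f\|_1+\|g\|_1\ll\|u\|_1,\qquad \|f\|_*+\|g\|_*\ll T^\eps.
\end{equation}
\end{proposition}

\begin{proof}
The operator $PF(s)=\frac12(F(s)-F(s+L/2))$ is the projection onto the odd
frequencies. It increases neither $\|\cdot\|_1$ nor $\|\cdot\|_*$. We also
define
\[
 Uu(s)=\frac1q\sum_{a=0}^{q-1}u\left(\frac{s+aL}q\right)
      =\sum_{n\ne0}b(qn)e^{iT\xi_ns}.
\]
The triangle inequality gives $\|Uu\|_1\le\|u\|_1$. For odd $n>0$ we have
$b(qn)=\lambda(q)A\lambda(n)\cK(q\xi_n)$. Therefore
\[
 f=w(D)Pu,\qquad g=\lambda(q)^{-1}w(D)PUu.
\]
Together with \eqref{eq:q}, these identities prove the first assertion.

For the second, we express the series without its Bessel factor as an average
over neighboring horocycles. We put
\[
 R(\xi)=\int_1^2\sqrt t\,\cK(t\xi)^2\,dt,\qquad
 m_t(\xi)=\frac{w(\xi)\cK(t\xi)}{R(\xi)}.
\]
On $\supp w_1$, the derivative of $\Theta(t\xi)$ with respect to $t$ has size
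$\asymp T$. By \eqref{eq:bessel} and integration by parts,
$R(\xi)\ge1/2-O(T^{-1})$. It follows from \eqref{eq:bessel-derivative} that
$m_t\ll1$ and $m_t'\ll T$, uniformly for $1\le t\le2$. Comparing coefficients
in \eqref{eq:expansion}, we obtain the exact identity
\[
 v(s):=A\sum_n\lambda(n)w(\xi_n)e^{iT\xi_ns}=\int_1^2m_t(D)u_t(s)\,dt.
\]
Lemma~\ref{lem:weighted} and Cauchy--Schwarz give
\[
 \|v\|_{(r)}^2\ll\int_1^2\|u_t\|_{(r)}^2\,dt
 \ll\sum_{j\in\ZZ}\frac1{1+j^2}\int_1^2\int_{r+j}^{r+j+1}|u_t(s)|^2\,ds\,dt.
\]
The map $(s,t)\mapsto(s+it)/L$ sends each rectangle on the right into a
hyperbolic disc of bounded radius, and $d\mu=ds\,dt/t^2$. Thus \eqref{eq:disc}
gives $\|v\|_*\ll T^\eps$. The functions $f$ and $g$ are obtained from $Pv$ by
the multipliers $w_1(\xi)\cK(\xi)$ and $w_1(\xi)\cK(q\xi)$. We conclude by
\eqref{eq:bessel-derivative} and a second application of
Lemma~\ref{lem:weighted}.
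\end{proof}

\section{The dispersive estimate}
\label{sec:dispersive}

We now compare $f$ and $g$ by means of the symbol
\begin{equation}\label{eq:symbol}
 m(\xi)=w_1(\xi)\sin\Theta(\xi)\sin\Theta(q\xi).
\end{equation}

\begin{proposition}\label{prop:dispersive}
For the symbol \eqref{eq:symbol} and any smooth $L$-periodic functions $F,G$,
\begin{equation}\label{eq:dispersive}
 |\langle m(D)F,G\rangle|
 \ll T^{1/4}\bigl(\|F\|_*\|G\|_*\|F\|_1\|G\|_1\bigr)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The symbol is a linear combination, with bounded coefficients, of the four
functions $w_1e^{iT\psi}$ with $\psi(\xi)=\pm H(q\xi)\pm H(\xi)$. These phases
are independent of $T$. By \eqref{eq:derivatives}, on $\supp w_1$ we have
\[
 |\psi''(\xi)|\ge\frac1{\xi^2}
 \left(\frac1{\sqrt{1-q^2\xi^2}}-\frac1{\sqrt{1-\xi^2}}\right)\gg1.
\]
The second derivative test for oscillatory integrals gives
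$\kappa_m(s)\ll T^{1/2}$ for all $s$. When $|s|$ exceeds a suitable absolute
constant, we have $|\psi'(\xi)+s|\ge|s|/2$, and two integrations by parts give
$\kappa_m(s)\ll T^{-1}s^{-2}$. Hence
\begin{equation}\label{eq:kernel}
 \kappa_m(s)\ll\frac{T^{1/2}}{1+s^2}\qquad(s\in\RR).
\end{equation}

For $r\in\RR$ we put
\[
 I(r)=\int_r^{r+1}|m(D)F(s)|\,|G(s)|\,ds,\qquad
 F^\sharp(r)=\int_\RR\frac{|F(s)|\,ds}{1+(s-r)^2},
\]
and we define $G^\sharp$ in the same way. Since $m\ll1$ and $m'\ll T$,
Cauchy--Schwarz and Lemma~\ref{lem:weighted} give $I(r)\ll\|F\|_*\|G\|_*$.
The kernel bound \eqref{eq:kernel} gives
$I(r)\ll T^{1/2}F^\sharp(r)G^\sharp(r)$. Taking the geometric mean, we obtain
\[
 I(r)\ll T^{1/4}\bigl(\|F\|_*\|G\|_*F^\sharp(r)G^\sharp(r)\bigr)^{1/2}.
\]
The average of $I$ over a period is at least $|\langle m(D)F,G\rangle|$. The
averages of $F^\sharp$ and $G^\sharp$ are $\pi\|F\|_1$ and $\pi\|G\|_1$.
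Cauchy--Schwarz now gives \eqref{eq:dispersive}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mass}]
By Parseval's identity and \eqref{eq:bessel},
\begin{align*}
 \langle m(D)f,g\rangle
 &=|A|^2\sum_{n\text{ odd}}\lambda(n)^2w(\xi_n)^2
   \cK(\xi_n)\cK(q\xi_n)\sin\Theta(\xi_n)\sin\Theta(q\xi_n)\\
 &\ge|A|^2\sum_{n\text{ odd}}\lambda(n)^2w(\xi_n)^2
   \bigl\{\sin^2\Theta(\xi_n)\sin^2\Theta(q\xi_n)-O(T^{-1})\bigr\}.
\end{align*}
The error contributes $O(T^{-1+\eps})$ by \eqref{eq:moments}.
Lemma~\ref{lem:diagonal} therefore gives
$\langle m(D)f,g\rangle\gg T^{-\eps}$. On the other hand,
Propositions~\ref{prop:fg} and~\ref{prop:dispersive} give
\[
 \langle m(D)f,g\rangle\ll T^{1/4+\eps}\|u\|_1.
\]
Comparing the two bounds proves \eqref{eq:mass}.
\end{proof}

\section{Long horocycles}
\label{sec:long}

It remains to prove \eqref{eq:mass-long}. We assume that $T^{3/2}\le L\le T^B$,
and we use Ki's theorem \cite[Thm.~1]{Ki} that
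\begin{equation}\label{eq:ki}
 \int_X\phi^4\,d\mu\ll T^\eps.
\end{equation}
Let $\hgt(z)=\max_{\gamma\in\PSL_2(\ZZ)}\Im\gamma z$. Its logarithm is
$1$-Lipschitz for the hyperbolic distance. We fix a small $\eta>0$ and put
\[
 Y=T^\eta,\qquad \cE=\{s\in\RR/L\ZZ:\hgt((s+i)/L)\le Y\}.
\]
We first show that $\cE$ carries enough of the mass of $u$.

\begin{lemma}\label{lem:compact-mass}
For every $\eps>0$ we have $\|u\mathbf1_{\cE}\|_2\gg T^{-\eps}$.
\end{lemma}

\begin{proof}
Let $V\ge1$. If $\hgt(x+i/L)>V$, then there are integers $c\ge1$ and $d$ with
$(cx+d)^2+c^2/L^2<1/(LV)$. Thus $c\le(L/V)^{1/2}$, and for each such $c$ the
admissible $x\in[0,1]$ form a set of measure at most $2(LV)^{-1/2}$. The set of
$x$ with $\hgt(x+i/L)>V$ therefore has measure at most $2/V$.

If $[r,r+1]$ meets the complement of $\cE$, then $\hgt((r+i)/L)>Y/3$. Such $r$
form a proportion $O(1/Y)$ of a period. Averaging over $r$ and using
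\eqref{eq:fg-bounds}, we obtain
\[
 \|f\mathbf1_{\cE^c}\|_2^2\ll Y^{-1}\|f\|_*^2\ll T^{\eps-\eta}.
\]
By \eqref{eq:bessel} and Lemma~\ref{lem:diagonal},
\[
 \langle u,f\rangle
 =|A|^2\sum_{n\text{ odd}}\lambda(n)^2w(\xi_n)\cK(\xi_n)^2\gg T^{-\eps}.
\]
Since $\|f\|_2\le\|u\|_2\ll T^\eps$, the set $\cE^c$ contributes
$O(T^{\eps-\eta/2})$ to this inner product, and $\cE$ contributes
$O(T^\eps\|u\mathbf1_\cE\|_2)$. The lemma follows on taking $\eps$ small in
terms of $\eta$.
\end{proof}

\begin{lemma}\label{lem:fourth}
We have $\|u\mathbf1_\cE\|_4^4\ll YT^\eps$.
\end{lemma}

\begin{proof}
The spherical function with parameter $T$ is at least $1/2$ at distances up to
$1/T$. The mean value property and H\"older's inequality give
\[
 \phi(z)^4\ll T^2\int_{d(z,z')\le1/T}\phi(z')^4\,d\mu(z').
\]
We integrate over $z=(s+i)/L$ with $s\in\cE$. A given $z'$ lies within distance
$1/T$ of such a point only for $s$ in an interval of length $O(1/T)$. Hence
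\begin{equation}\label{eq:thicken}
 \|u\mathbf1_\cE\|_4^4\ll\frac TL\int_{\mathcal S}\phi^4\,d\mu,
\end{equation}
where $\mathcal S$ is the set of $z$ with $0\le\Re z<1$,
$|\log(L\,\Im z)|\le1/T$ and $\hgt(z)\le2Y$.

Let $z$ lie in the standard fundamental domain, with $\Im z\le2Y$. The number of
points of $\mathcal S$ equivalent to $z$ is at most the number of vectors
$\nu$ in the unimodular lattice $\Lambda=(\ZZ z+\ZZ)/\sqrt{\Im z}$ with
\begin{equation}\label{eq:annulus}
 e^{-1/T}L\le|\nu|^2\le e^{1/T}L.
\end{equation}
We use the classical estimate in the circle problem, in the form
\begin{equation}\label{eq:circle}
 \#\{\nu\in\Lambda:|\nu|\le Z\}=\pi Z^2+O(YZ^{2/3})\qquad(Z\ge2).
\end{equation}
To check the dependence on $Y$, we note that the dual lattice is a rotation of
$\Lambda$ and that its nonzero vectors have length at least $(2Y)^{-1/2}$. It
therefore has $O(Yr^2)$ nonzero vectors of length at most $r$, for every
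$r>0$. We bound the indicator of the disc above and below by smoothing at scale
$\delta=Z^{-1/3}$, and apply Poisson summation. The resulting error is
\[
 \ll Z\delta+Z^{1/2}\sum_{0\ne\nu\in\Lambda}
       \frac{|\nu|^{-3/2}}{(1+\delta|\nu|)^2}
 \ll Z\delta+YZ^{1/2}\delta^{-1/2}\ll YZ^{2/3}.
\]

By \eqref{eq:circle}, the number of solutions of \eqref{eq:annulus} is
$O(L/T+YL^{1/3})$. This is $O(YL/T)$ because $L\ge T^{3/2}$. Folding
\eqref{eq:thicken} into the fundamental domain, we obtain
$\|u\mathbf1_\cE\|_4^4\ll Y\int_X\phi^4\,d\mu$, and \eqref{eq:ki} completes the
proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mass-long}]
H\"older's inequality and Lemmas~\ref{lem:compact-mass} and~\ref{lem:fourth}
give
\[
 \|u\|_1\ge\frac{\|u\mathbf1_\cE\|_2^3}{\|u\mathbf1_\cE\|_4^2}
 \gg T^{-\eta/2-\eps}.
\]
Since $\eta$ is arbitrary, this proves \eqref{eq:mass-long} and completes the
proof of Theorem~\ref{thm:mass}.
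\end{proof}

\begin{thebibliography}{99}

\bibitem{BR01}
A.~Balog and I.~Z. Ruzsa, \emph{On the exponential sum over $r$-free integers},
Acta Math. Hungar. \textbf{90} (2001), 219--230.

\bibitem{BSZ}
J.~Bourgain, P.~Sarnak and T.~Ziegler, \emph{Disjointness of Moebius from
horocycle flows}, From Fourier analysis and number theory to Radon transforms
and geometry, Dev. Math., vol.~28, Springer, 2013, 67--83.

\bibitem{DS89}
D.~L. Donoho and P.~B. Stark, \emph{Uncertainty principles and signal
recovery}, SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem{GRS13}
A.~Ghosh, A.~Reznikov and P.~Sarnak, \emph{Nodal domains of Maass forms I},
Geom. Funct. Anal. \textbf{23} (2013), 1515--1568.

\bibitem{HL94}
J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel
zero}, Ann. of Math. (2) \textbf{140} (1994), 161--181.

\bibitem{Iwa90}
H.~Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta
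Arith. \textbf{56} (1990), 65--82.

\bibitem{IK04}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc.
Colloq. Publ., vol.~53, 2004.

\bibitem{IS95}
H.~Iwaniec and P.~Sarnak, \emph{$L^\infty$ norms of eigenfunctions of
arithmetic surfaces}, Ann. of Math. (2) \textbf{141} (1995), 301--320.

\bibitem{Kat86}
I.~K\'atai, \emph{A remark on a theorem of H.~Daboussi}, Acta Math. Hungar.
\textbf{47} (1986), 223--225.

\bibitem{Ki}
H.~Ki, \emph{$L^4$-norms and sign changes of Maass forms}, arXiv:2302.02625.

\bibitem{Kim03}
H.~H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and
the symmetric fourth of $\mathrm{GL}_2$}, with appendices by D.~Ramakrishnan
and by H.~H. Kim and P.~Sarnak, J. Amer. Math. Soc. \textbf{16} (2003),
139--183.

\bibitem{Li10}
X.~Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip},
Int. Math. Res. Not. IMRN (2010), 727--755.

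\bibitem{Lin06}
E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique
ergodicity}, Ann. of Math. (2) \textbf{163} (2006), 165--219.

\bibitem{Lit66}
J.~E. Littlewood, \emph{The real zeros and value distributions of real
trigonometrical polynomials}, J. London Math. Soc. \textbf{41} (1966),
336--342.

\bibitem{PR}
M.~Pandey and M.~Radziwi\l\l, \emph{$L^1$ means of exponential sums with
multiplicative coefficients. I}, preprint, 2023.

\bibitem{Sou10}
K.~Soundararajan, \emph{Quantum unique ergodicity for
$\mathrm{SL}_2(\ZZ)\backslash\HH$}, Ann. of Math. (2) \textbf{172} (2010),
1529--1538.

\bibitem{Zenz}
P.~Zenz, \emph{Quantitative nodal domain count for Maa\ss\ forms},
arXiv:2610.31857.

\end{thebibliography}

\end{document}
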